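\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\usepackage[left=23mm,right=23mm,top=25mm,bottom=23mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Rank 2 Webs as Twisted Pl\"ucker Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

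\begin{document}

\begin{abstract}
Le and Y\i ld\i r\i m \cite{LY} showed that a family of rank $2$ webs consists
of cluster variables on the Grassmannian $\Gr(k,n)$, and found the corresponding
modules in the category of Jensen--King--Su \cite{JKS}. We give a short proof of
their theorem. Up to stretching and frozen factors, each web is the twist of a
Pl\"ucker coordinate, and its module is the syzygy of the matching rank $1$
module.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous coordinate ring $\CC[\Gr(k,n)]$ is a cluster algebra, by a
theorem of Scott~\cite{S}. Its cluster variables of degree $1$ are the Pl\"ucker
coordinates. There are two main ways to describe those of higher degree.

The first is \emph{categorification}. Following
Geiss--Leclerc--Schr\"oer~\cite{GLS08}, Jensen--King--Su~\cite{JKS} constructed
a category of modules whose reachable indecomposable objects are matched with
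the cluster variables by a cluster character. The second is invariant theory,
where the conjectures of Fomin--Pylyavskyy~\cite{FP} describe cluster variables
by \emph{webs}.

Le and Y\i ld\i r\i m~\cite{LY} joined the two descriptions in rank $2$. To each
web $W$ in a family $\mathcal W$ they attached a module $\Psi(W)$, and proved
that $W$ is a cluster variable and is the cluster character of $\Psi(W)$. For
the first claim they pass through double Bruhat cells and configurations of four
flags. For the second they follow the cactus sequence of mutations on
configurations of three flags, constructing its exchange sequences and keeping
track of its irreducible maps.

In this paper, we obtain both claims at once, with no explicit mutation. The
stretching operations of \cite{LY} reduce the theorem to webs with one leaf at
each boundary vertex. For such a web there is an exact sequence
\[
0\longrightarrow\Psi(W)\longrightarrow\Pi_{q_1}\oplus\Pi_{q_2}\oplus\Pi_{q_3}
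\longrightarrow L_K\longrightarrow0
\]
with $\Pi_{q_j}$ projective and $L_K$ of rank $1$, and $W$ is the twist of the
Pl\"ucker coordinate $P_K$ up to frozen factors. One lemma shows that stretching
and taking syzygies both respect reachability and cluster characters. We quote
only the basic properties of the categorification, listed in
Section~\ref{sec:mod}.

Several ingredients have a history. Stretching of modules appears in
\cite{BBGL}, and the idea of propagating its properties along mutations is from
\cite[Lemma~5.8]{LY}. Syzygies of rank $1$ modules were computed by
Baur--Bogdanic~\cite{BB}. The link between rank $2$ modules and rank $1$ modules
with three peaks is used by Baur--Bogdanic--Garcia Elsener--Li~\cite{BBGL}, who
also proved that the modules with three rectangular boxes are rigid. The twist
on the Grassmannian is due to Marsh--Scott~\cite{MS}. They computed it on
Pl\"ucker coordinates with two intervals and showed that it preserves cluster
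variables up to frozen factors; see \cite{EMW} for further computations when
$k=3$. That syzygies categorify the twist was shown by
Geiss--Leclerc--Schr\"oer~\cite{GLS12} and
\c{C}anak\c{c}\i--King--Pressland~\cite{CKP}. Thus
Proposition~\ref{prop:syz} is essentially known, although we prove it in full.
Our contribution is to recognize the webs and modules of \cite{LY} as an instance
of it.

The paper is arranged as follows. Sections~\ref{sec:web} and~\ref{sec:mod} fix
notation for webs and modules. Section~\ref{sec:wm} recalls the map $\Psi$ and
states the main theorem (Theorem~\ref{main}). Section~\ref{sec:stretch} proves
the lemma on mutations and applies it to stretching, and Section~\ref{sec:syz}
applies it to syzygies. In Section~\ref{sec:main} we construct the sequence
above and finish the proof.

\section{Rank $2$ Webs}\label{sec:web}

Throughout, $2\le k\le n-2$. We regard elements of $\CC[\Gr(k,n)]$ as functions
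of generic vectors $v_1,\dots,v_n\in\CC^k$, and we set $v_{i+n}=(-1)^{k-1}v_i$.
If $i_1<\dots<i_k<i_1+n$ represent the subset $I\subset[n]$ modulo $n$, then
$\det(v_{i_1},\dots,v_{i_k})$ is the Pl\"ucker coordinate $P_I$. We write
$[i,j]=\{i,i+1,\dots,j\}$. For a list $B$ of indices, let $v_B$ be the
corresponding list of vectors, and put
\[
\omega_B=\det(\,\cdot\,,v_B).
\]
This is an alternating form of degree $k-|B|$ on $\CC^k$.

\begin{lemma}\label{lem:wedge}
Let $\eta$ be an alternating form such that
$\omega_B\wedge\omega_{B'}\wedge\eta$ has degree $k$. Then
\[
\omega_B\wedge\omega_{B'}\wedge\eta
=\bigl(\eta\wedge\det(v_B,\,\cdot\,)\bigr)(v_{B'})\cdot\det.
\]
\end{lemma}

\begin{proof}
Moving $\omega_B$ to the last position costs the sign $(-1)^{|B|(k-|B|)}$, and
so does replacing it by $\det(v_B,\,\cdot\,)$. The left side is therefore
$\omega_{B'}\wedge\eta\wedge\det(v_B,\,\cdot\,)$. Evaluate this on a basis
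$(u,v_{B'})$. The form $\omega_{B'}$ vanishes if one of its arguments comes from
$v_{B'}$, so only one shuffle contributes. In that term the first factor is
$\omega_{B'}(u)=\det(u,v_{B'})$.
\end{proof}

The webs $W=W(R,S,T,V)$ in the family $\mathcal W$ of \cite{LY} are indexed by
four disjoint subsets of $[n]$. Going around the circle from a suitable starting
point, one meets all of $R$, then all of $S$, then all of $T$, and we list each
set in this order. The elements of $V$ may lie anywhere. The sizes are
\[
|R|=\alpha+\beta,\qquad |S|=\beta+\gamma,\qquad |T|=\gamma+\alpha,\qquad
|V|=k-\alpha-\beta-\gamma,
\]
with $\alpha,\beta,\gamma\ge1$. (If one of these three numbers is zero, the web
degenerates to a product of two Pl\"ucker coordinates.) The web is a tree with
one black interior vertex joined to three white ones, whose leaves are $R\cup V$,
$S$ and $T\cup V$. The white vertices give three forms, and the black vertex
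takes their wedge product $\omega_{RV}\wedge\omega_S\wedge\omega_{TV}$. This is a
multiple of $\det$, and the coefficient is the function of the web. By
Lemma~\ref{lem:wedge}, it is
\begin{equation}\label{eq:web}
W=\sum_{S'\subset S,\ |S'|=\beta}\sgn(S')\,
P_{R\cup(S\setminus S')\cup V}\;P_{S'\cup T\cup V}
\end{equation}
up to an overall sign, where $\sgn(S')$ is the sign of the shuffle that brings
$S'$ to the front of $S$. Indeed, sorting the columns indexed by $V$ into place
changes every term by the same sign. A diagram determines its function only up
to a sign convention, and we take \eqref{eq:web} as ours.

As in \cite{LY}, the web is \emph{primitive} if $R\cup S\cup T=[n]$, so that
$V=\emptyset$ and $n=2k$. We then represent $R,S,T$ by three consecutive
intervals of integers. No sorting is needed, and Lemma~\ref{lem:wedge} gives
exactly
\begin{equation}\label{eq:prim}
\omega_R\wedge\omega_S\wedge\omega_T=W\cdot\det.
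\end{equation}

\section{The JKS Category}\label{sec:mod}

Let $Z=\CC[[t]]$, and let $\CM_{k,n}$ be the category of Cohen--Macaulay modules
over the algebra $A=A_{k,n}$ of \cite{JKS}. An object $M$ consists of free
$Z$-modules $M_i$, $i\in\ZZ/n$, of the same finite rank, together with maps
$x_i\colon M_{i-1}\to M_i$ and $y_i\colon M_i\to M_{i-1}$ satisfying $xy=yx=t$
and $x^k=y^{n-k}$. The last relation is equivalent to $x^n=t^{n-k}$.

For a $k$-subset $I$, the module $L_I$ has $Z$ at each vertex, with
$(x_i,y_i)=(1,t)$ for $i\in I$ and $(x_i,y_i)=(t,1)$ for $i\notin I$. Put
\[
\Pi_q=L_{[q+1,q+k]},\qquad \Delta_q=P_{[q+1,q+k]}.
\]
A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. We use the following standard
facts.

\begin{enumerate}
\item[(F1)] The category $\CM_{k,n}$ is Krull--Schmidt and Frobenius, and
$\dim\Ext^1(M,N)=\dim\Ext^1(N,M)$. Every rank $1$ module is isomorphic to a
unique $L_I$. The indecomposable projectives are the modules $Ae_q\cong\Pi_q$.
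See \cite[\S\S3--5]{JKS}.

\item[(F2)] A rigid module has at most $k(n-k)+1$ non-isomorphic indecomposable
summands. It is \emph{cluster-tilting} when it has exactly this many; we ignore
the multiplicities of the summands. Let $X\oplus C_0$ be cluster-tilting, where
$X$ is indecomposable, not projective, and not a summand of $C_0$. There is a
unique indecomposable $X^*\not\cong X$ such that $X^*\oplus C_0$ is
cluster-tilting, and this module is the \emph{mutation} at $X$. Moreover
$\dim\Ext^1(X,X^*)=1$, and there are non-split sequences
\begin{equation}\label{eq:exch}
0\to X\to E\to X^*\to0,\qquad 0\to X^*\to E'\to X\to0
\end{equation}
with $E,E'\in\add C_0$. See \cite{GLS08,BIRS}, \cite[Remark~4.8]{JKS} and
\cite[\S4]{JKS22}.

\item[(F3)] The cluster-tilting modules whose indecomposable summands all have
rank $1$ are connected to each other by mutations, and every $L_I$ occurs in one
of them. One such module is the sum $C_\square$ of the $L_K$ with
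$K=[1,r]\cup[q+1,q+k-r]$, where $0\le r\le k$ and $r\le q\le n-k+r$. See
\cite[Proposition~5.6, Remark~5.7]{JKS} and \cite{OPS}. The cluster-tilting
modules connected to these by mutations, and their summands, are called
\emph{reachable}.

\item[(F4)] The cluster character $M\mapsto\Phi_M\in\CC[\Gr(k,n)]$ satisfies
$\Phi_{L_I}=P_I$ and $\Phi_{M\oplus N}=\Phi_M\Phi_N$. If $\dim\Ext^1(M,N)=1$ and
$E,E'$ are the middle terms of non-split extensions in the two directions, then
$\Phi_M\Phi_N=\Phi_E+\Phi_{E'}$. The character is a bijection from the reachable
indecomposable modules to the cluster variables, frozen ones included. See
\cite[\S9]{JKS}.
\end{enumerate}

We write $\Omega M$ for the kernel of a projective cover of $M$. As in any
Krull--Schmidt Frobenius category, $\Omega$ induces an autoequivalence of the
stable category. In particular it preserves $\Ext^1$ and permutes the
non-projective indecomposables.

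\section{From Webs to Modules}\label{sec:wm}

Let $W=W(R,S,T,V)\in\mathcal W$. Let $R_1$, $S_1$, $T_1$ consist of the first
$\alpha$, $\beta$, $\gamma$ elements of $R$, $S$, $T$ respectively, and let
$R_2,S_2,T_2$ be the remaining parts. The module $\Psi(W)$ of \cite[\S4]{LY} has
profile $\frac IJ$, where
\[
I=R_1\cup S_1\cup T_1\cup V,\qquad J=R_2\cup S_2\cup T_2\cup V.
\]
Its two contours enclose three \emph{boxes}, lying over $R_2\cup S_1$,
$S_2\cup T_1$ and $T_2\cup R_1$. The module is given by a plane below the lower
contour and by three distinct lines of that plane in the boxes
\cite[Lemma~3.2]{LY}. Let us write this in formulas.

The gap between the contours is measured by the function
$\delta\colon\ZZ/n\to\ZZ$ with minimum $0$ and with
\[
\delta(i)-\delta(i-1)=
\begin{cases}
1&\text{if }i\in J\setminus I,\\
-1&\text{if }i\in I\setminus J,\\
0&\text{otherwise.}
\end{cases}
\]
The vertices with $\delta(i)>0$ form three arcs, the interiors of the boxes.

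\begin{definition}\label{def:psi}
Let $\ell_1,\ell_2,\ell_3$ be distinct lines in a two-dimensional vector space
$H$. At a vertex $i$ of the $j$-th box, put
\[
\Psi(W)_i=H\otimes Z+\ell_j\otimes t^{-\delta(i)}Z\ \subset\ H\otimes\CC((t)).
\]
Wherever $\delta(i)=0$, put $\Psi(W)_i=H\otimes Z$. The arrows $x_i,y_i$ act by
the same scalars as on $L_J$.
\end{definition}

The choice of lines does not matter, since $GL(H)$ is transitive on triples of
distinct lines. Here is the theorem of Le and Y\i ld\i r\i m.

\begin{theorem}[{\cite[Theorem~4.3]{LY}}]\label{main}
For every $W\in\mathcal W$, the module $\Psi(W)$ is indecomposable and
reachable, and $\Phi_{\Psi(W)}=W$. Hence $W$ is a cluster variable, and
$\Psi(W)$ is the module corresponding to it.
\end{theorem}

\section{Mutation and Stretching}\label{sec:stretch}

The next lemma lets us compare a functor with a ring homomorphism by looking at
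a single cluster. Write $A'=A_{k',n'}$.

\begin{lemma}\label{lem:transport}
Let $G\colon\CM_{k,n}\to\CM_{k',n'}$ be an exact functor with
$\dim\Ext^1(GM,GN)=\dim\Ext^1(M,N)$ for all $M,N$. Assume that $GX$ has at most
one non-projective indecomposable summand whenever $X$ is indecomposable. Let
$\theta$ be a ring homomorphism from $\CC[\Gr(k,n)]$ to a field containing
$\CC[\Gr(k',n')]$. Call a cluster-tilting module $C$ \emph{good} if
\begin{enumerate}
\item[(a)] $GC\oplus A'$ is a reachable cluster-tilting module, and
\item[(b)] $\Phi_{GX}=\theta(\Phi_X)$ for every indecomposable summand $X$ of
$C$.
\end{enumerate}
If one reachable cluster-tilting module is good, then all of them are.
\end{lemma}

\begin{proof}
Suppose that $X\oplus C_0$ is good. We show that its mutation $X^*\oplus C_0$ is
good.

Since $\Ext^1(GX,GX^*)\ne0$, the modules $GX$ and $GX^*$ have non-projective
indecomposable summands $Y$ and $Y^*$, and $\Ext^1(Y,Y^*)\neq0$. Put
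$C_0'=GC_0\oplus A'$. Both $Y\oplus C_0'$ and $Y^*\oplus C_0'$ are rigid. Hence
$Y\not\cong Y^*$, and neither is a summand of $C_0'$. By (F2), $Y^*\oplus C_0'$
is cluster-tilting and is the mutation of $Y\oplus C_0'$ at $Y$. This proves
(a).

Apply $G$ to the sequences \eqref{eq:exch}. The resulting sequences do not
split, because $GE$ and $GE'$ are rigid and $GX\oplus GX^*$ is not. By (F4), and
by (b) for $C_0$,
\[
\Phi_{GX}\Phi_{GX^*}=\Phi_{GE}+\Phi_{GE'}=\theta(\Phi_E+\Phi_{E'})
=\theta(\Phi_X)\,\theta(\Phi_{X^*}).
\]
The factor $\Phi_{GX}=\theta(\Phi_X)$ is a product of cluster variables, so it is
nonzero. Cancelling it proves (b).
\end{proof}

We turn to stretching. Fix $i\in[n+1]$ and increase by one the indices that are
at least $i$. This sends a subset $I\subset[n]$ to a subset
$U_i(I)\subset[n+1]\setminus\{i\}$. Put $D_i(I)=U_i(I)\cup\{i\}$. The rules
$P_I\mapsto P_{U_i(I)}$ and $P_I\mapsto P_{D_i(I)}$ define ring homomorphisms,
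again denoted $U_i$ and $D_i$. The first is pullback under forgetting $v_i$, and
the second is its conjugate by the duality $P_I\mapsto P_{I^c}$.

On modules, we double the space at the vertex $i-1$ and join the two copies by a
new edge $i$, carrying $(x_i,y_i)=(t,1)$ or $(1,t)$. This gives exact functors
\[
U_i\colon\CM_{k,n}\to\CM_{k,n+1},\qquad D_i\colon\CM_{k,n}\to\CM_{k+1,n+1}
\]
with $U_iL_I=L_{U_i(I)}$ and $D_iL_I=L_{D_i(I)}$.

\begin{proposition}\label{prop:stretch}
Let $G$ be $U_i$ or $D_i$. If $X$ is indecomposable and reachable, then so is
$GX$, and $\Phi_{GX}=G(\Phi_X)$.
\end{proposition}

\begin{proof}
The functor $U_i$ (respectively $D_i$) is an exact equivalence onto the full
subcategory of modules in which $y_i$ (respectively $x_i$) is invertible. This
subcategory is closed under extensions, by the five lemma. So $G$ preserves
indecomposability and $\Ext^1$.

By Lemma~\ref{lem:transport}, it remains to see that $C_\square$ is good.
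Condition (b) holds by definition. The module $GC_\square\oplus A'$ is rigid,
and its indecomposable summands have rank $1$. Of these, $k(n-k)+1$ come from
$GC_\square$. There are also the projectives outside the image of $G$. For $U_i$
they are given by the $k$ intervals containing $i$, and for $D_i$ by the $n-k$
intervals avoiding $i$. The totals are $k(n+1-k)+1$ and $(k+1)(n-k)+1$, so (a)
follows from (F2) and (F3).
\end{proof}

\section{Syzygies as Cluster Variables}\label{sec:syz}

Let $K$ be a $k$-subset, and let $K_1,\dots,K_m$ be its maximal cyclic
intervals. Write $K_j=[q_j+1,q_j+r_j]$ with $q_1<\dots<q_m<q_1+n$, and complete
each $K_j$ to an interval of length $k$ by
\[
B_j=[q_j+r_j+1,\,q_j+k].
\]
The top of $L_K$ lies at the vertices $q$ with $q\notin K$ and $q+1\in K$. Its
projective cover is therefore
\begin{equation}\label{eq:cover}
0\longrightarrow\Omega L_K\longrightarrow\Pi_{q_1}\oplus\dots\oplus\Pi_{q_m}
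\longrightarrow L_K\longrightarrow0.
\end{equation}

\begin{proposition}\label{prop:syz}
If $m\ge2$, then $\Omega L_K$ is indecomposable and reachable. For every $K$,
\begin{equation}\label{eq:syz}
\omega_{B_1}\wedge\dots\wedge\omega_{B_m}=\Phi_{\Omega L_K}\cdot\det.
\end{equation}
\end{proposition}

\begin{proof}
We define $\theta$ and $G$, and then apply Lemma~\ref{lem:transport}.

\emph{The homomorphism.} Let $w_i$ be the linear form with $w_i(v_i)=1$ and
$w_i(v_l)=0$ for $i<l<i+k$. This is the twist, normalized as in \cite{MuS}. Note
that $w_{i+n}=(-1)^{k-1}w_i$. Put $\Delta=\Delta_1\cdots\Delta_n$, and let
$\theta(P_K)$ be $\Delta$ times the Pl\"ucker coordinate $P_K$ of
$w_1,\dots,w_n$. The Pl\"ucker relations are homogeneous, so $\theta$ extends to
a ring homomorphism into the field of rational functions in the $v_i$. We have
\[
\omega_{B_j}=\Delta_{q_j}\,w_{q_j+1}\wedge\dots\wedge w_{q_j+r_j}.
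\]
Indeed, both sides vanish if an argument comes from $v_{B_j}$. Both take the
value $\Delta_{q_j}$ on $v_{K_j}$, since the matrix $(w_i(v_l))_{i,l\in K_j}$ is
unitriangular. Taking the wedge product over $j$ gives
\begin{equation}\label{eq:theta}
\omega_{B_1}\wedge\dots\wedge\omega_{B_m}
=\frac{\Delta_{q_1}\cdots\Delta_{q_m}}{\Delta}\,\theta(P_K)\cdot\det.
\end{equation}

\emph{The functor.} Let $GM$ be the kernel of the natural surjection
$\bigoplus_q Ae_q\otimes_ZM_q\to M$. The source is projective and is exact in
$M$. So $G$ is exact by the snake lemma, and $GM$ is the direct sum of
$\Omega M$ and a projective. Thus $G$ satisfies the hypotheses of
Lemma~\ref{lem:transport}. For $M=L_K$ the source is $A$, and Schanuel's lemma
applied to \eqref{eq:cover} gives
$GL_K\oplus\bigoplus_j\Pi_{q_j}\cong\Omega L_K\oplus A$. Hence
\[
\Phi_{\Omega L_K}=\frac{\Delta_{q_1}\cdots\Delta_{q_m}}{\Delta}\,\Phi_{GL_K}.
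\]
Comparing with \eqref{eq:theta}, we see that \eqref{eq:syz} is equivalent to
$\Phi_{GL_K}=\theta(P_K)$.

\emph{The initial cluster.} The summands $L_K$ of $C_\square$ have $m\le2$. If
$m=1$, then $B_1=\emptyset$ and $\Omega L_K=0$, so \eqref{eq:syz} is trivial.
Let $m=2$. Since $r_1+r_2=k$, the list $B_1B_2$ is increasing and its entries
differ by less than $n$. Lemma~\ref{lem:wedge} with $\eta=1$ gives
$\omega_{B_1}\wedge\omega_{B_2}=P_{B_1\cup B_2}\cdot\det$. On the other hand,
$\Omega L_K$ has rank $1$ by \eqref{eq:cover}. The order of vanishing of
$\det y_i$ is additive in exact sequences, and on $L_I$ it is $1$ or $0$
according as $i\in I$ or not. Hence $\Omega L_K\cong L_{B_1\cup B_2}$, and
\eqref{eq:syz} holds. This proves (b) for $C_\square$.

As $\Omega$ permutes the non-projective indecomposables, the rigid module
$GC_\square\oplus A$ has as many non-isomorphic indecomposable summands as
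$C_\square$. We have just seen that they have rank $1$, so (a) follows from (F2)
and (F3).

Thus every reachable cluster-tilting module is good. By (F3) every $L_K$ occurs
in one, and the proposition follows.
\end{proof}

\section{Primitive Webs and Main Result}\label{sec:main}

Let $W$ be primitive, so that $n=2k$ and $k=\alpha+\beta+\gamma$. Let
$p_1,p_2,p_3$ be the last elements of the consecutive intervals $R,S,T$, and put
$q_j=p_j-k$. Define $K_1,K_2,K_3$ by
\begin{equation}\label{eq:K}
[q_1+1,p_1]=K_1\sqcup R,\qquad [q_2+1,p_2]=K_2\sqcup S,\qquad
[q_3+1,p_3]=K_3\sqcup T.
\end{equation}
Modulo $n$, these are the last $\gamma$ elements of $T$, the last $\alpha$
elements of $R$, and the last $\beta$ elements of $S$. They are proper subsets of
$T$, $R$ and $S$, so they are the maximal intervals of the $k$-subset
$K=K_1\cup K_2\cup K_3$. In the notation of Section~\ref{sec:syz}, we have
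$(B_1,B_2,B_3)=(R,S,T)$.

\begin{proposition}\label{prop:boxes}
For a primitive web $W$, we have $\Psi(W)\cong\Omega L_K$.
\end{proposition}

\begin{proof}
The three boxes are arcs that tile the cycle $\ZZ/2k$. Their centres are
$p_1,p_2,p_3$ and their radii are $(\rho_1,\rho_2,\rho_3)=(\beta,\gamma,\alpha)$.
The number $\delta(i)$ is the distance from $i$ to the nearest endpoint of a box.

Let $f\colon\ZZ/2k\to\ZZ$ have steps $f(i)-f(i-1)=\pm1$ and satisfy
$f\equiv\delta\pmod 2$. Put
\[
L(f)_i=t^{-(f(i)+\delta(i))/2}Z,
\]
with the arrows acting by the same scalars as on $L_J$. In terms of the displayed
generators, $x_i$ is then $1$ if $f(i)<f(i-1)$ and $t$ otherwise. So $L(f)$ is
the rank $1$ module indexed by the down steps of $f$.

Consider the functions
\[
g_j(i)=\dist(i,p_j)-\rho_j\quad(j=1,2,3),\qquad g=g_1+g_2+g_3.
\]
At a vertex $i$ of the $j$-th box, $g_j(i)=-\delta(i)$. The other two values are
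the distances from $i$ to the other two boxes, and the smaller of them is
$\delta(i)$. So the three values, in increasing order, are
\begin{equation}\label{eq:order}
-\delta(i)\le\delta(i)\le g(i).
\end{equation}
Each $g_j$ agrees with $-\delta$ somewhere, and both change parity at every step,
so $g_j\equiv\delta\pmod2$. The down steps of $g_j$ form the interval
$[q_j+1,p_j]$, so $L(g_j)\cong\Pi_{q_j}$. Since $R,S,T$ partition $[n]$,
\eqref{eq:K} shows that an index lies in two of these intervals if it belongs to
$K$, and in one otherwise. Hence $L(g)\cong L_K$.

By \eqref{eq:order}, each $L(g_j)$ is contained in $L(g)$, and the sum map
\[
L(g_1)\oplus L(g_2)\oplus L(g_3)\longrightarrow L(g)
\]
is surjective. Comparing with \eqref{eq:cover}, it is a projective cover, so its
kernel is $\Omega L_K$. To compute this kernel, put
\[
H=\{u\in\CC^3: u_1+u_2+u_3=0\},\qquad \ell_j=\{u\in H:u_j=0\}.
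\]
Let $i$ be a vertex of the $j$-th box. By \eqref{eq:order}, the $j$-th summand at
$i$ is $Z$, one of the others is $t^{-\delta(i)}Z$, and the third contains
$t^{-\delta(i)}Z$. In an element of the kernel, the coefficient of $t^{-e}$ is
therefore an arbitrary vector of $H$ if $e\le0$, an arbitrary vector of $\ell_j$
if $0<e\le\delta(i)$, and zero if $e>\delta(i)$. This is
Definition~\ref{def:psi}.
\end{proof}

\begin{example}
On $\Gr(4,8)$, take $R=123$, $S=45$ and $T=678$. Then
$W=P_{1235}P_{4678}-P_{1234}P_{5678}$, the profile of $\Psi(W)$ is
$\frac{1246}{3578}$, and $K=2358$. The sequence of the proposition is
\[
0\longrightarrow\Psi(W)\longrightarrow L_{1238}\oplus L_{2345}\oplus L_{5678}
\longrightarrow L_{2358}\longrightarrow0.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
If $W$ is primitive, then $\Psi(W)\cong\Omega L_K$ by
Proposition~\ref{prop:boxes}. By Proposition~\ref{prop:syz} this module is
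indecomposable and reachable, and
\[
\Phi_{\Psi(W)}\cdot\det=\omega_R\wedge\omega_S\wedge\omega_T=W\cdot\det,
\]
where the last equality is \eqref{eq:prim}.

Otherwise, choose an index $i\notin R\cup S\cup T$, and let $\overline W$ be the
web obtained by deleting it. Let $G=D_i$ if $i\in V$, and $G=U_i$ if not. Then
$W=G(\overline W)$ by \eqref{eq:web}. Since $\delta(i)=\delta(i-1)$,
Definition~\ref{def:psi} gives $\Psi(W)=G\Psi(\overline W)$. The first sentence
of the theorem now follows from Proposition~\ref{prop:stretch} by induction on
$n$, and the second follows from (F4).
\end{proof}

\end{document}
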